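\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\SPerm}{\mathrm{SPerm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Multiple holomorph quotients of centerless groups]{A classification of the multiple holomorph quotients of centerless groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

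\begin{abstract}
For a group $G$, let $T(G)$ be the quotient of its multiple holomorph by its holomorph. We prove that a group occurs as $T(G)$ for a non-trivial centerless group $G$ if and only if it has a central element of order $2$. One may take $G$ to be metabelian, or to have no non-trivial solvable normal subgroup, and to be finite when the prescribed group is finite. This disproves two conjectures of Tsang. Our main theorem represents $T(G)$ faithfully by signed permutations, and it determines exactly which groups of signed permutations arise from finite $G$. As an application, we finish the list of centerless groups of order at most $2000$ for which $T(G)$ has exponent greater than $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group, let $\Perm(G)$ be the symmetric group on its underlying set, and let $\lambda(x)\in\Perm(G)$ be left translation by $x\in G$. Taking normalizers in $\Perm(G)$, one obtains the \emph{holomorph} and the \emph{multiple holomorph}
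\[ \Hol(G)=\Norm(\lambda(G))=\lambda(G)\rtimes\Aut(G),\qquad \NHol(G)=\Norm(\Hol(G)).\]
This paper is about the quotient
\[ T(G)=\NHol(G)/\Hol(G).\]
It permutes simply transitively the set $\mathcal{H}_0(G)$ of those regular subgroups of $\Perm(G)$ which are isomorphic to $G$ and whose normalizer is $\Hol(G)$. The inversion map $\iota:x\mapsto x^{-1}$ always belongs to $\NHol(G)$, and its class has order $2$ unless $G$ is abelian.

\medskip

The subject goes back to G. A. Miller \cite{Miller} and W. H. Mills \cite{Mills}, and it was revived by T. Kohl \cite{Kohl}. For nilpotent groups, $T(G)$ can be complicated. A. Caranti \cite{Caranti} found $p$-groups of class two for which it is not a $2$-group, and A. Caranti and C. Tsang \cite{CT} showed that every finite group \emph{embeds} into $T(G)$ for some $p$-group $G$ of class two (see \cite{Caranti26} for recent work in the opposite direction). In a related vein, A. Entin and C. Tsang \cite{ET} realized every finite group as $\Norm(H)/H$ for a suitable finite permutation group $H$, which is not required to be a holomorph.

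\medskip

For centerless groups, the known results pointed the other way. The group $T(G)$ is an elementary abelian $2$-group when $G$ is finite, centerless, and perfect \cite{CDV}, and it has order $2$ when $G$ is finite and almost simple \cite{TsangASG}. The work closest to ours is that of C. Tsang \cite{Tsang}. Her main theorem lists necessary conditions on an element $\pi\in\NHol(G)$ for an arbitrary centerless group $G$, and it gives a criterion for $\pi^2\in\Hol(G)$. She deduced that $T(G)$ has exponent at most $2$ when $G$ is almost simple, centerless perfect, or complete. With the help of a computer, she obtained the same conclusion for the centerless groups of order at most $2000$, leaving open the order $1536$ and two individual groups. She also proposed the following statements, for finite groups and in general \cite[Conjectures 1.1 and 1.2]{Tsang}.

\begin{conjecture}[Tsang]\label{conj1}
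If $G$ is centerless, then the exponent of $T(G)$ is at most $2$.
\end{conjecture}

\begin{conjecture}[Tsang]\label{conj2}
If $G$ is insolvable and has no non-trivial solvable direct factor, then the exponent of $T(G)$ is at most $2$.
\end{conjecture}

We shall determine all of the possibilities for $T(G)$ when $G$ is centerless. The full result requires some notation and is stated as Theorem \ref{main thm}. It parametrizes the normal regular subgroups of $\Hol(G)$, it represents $T(G)$ by signed permutations subject to two conditions, and it shows that for finite $G$ there is no further condition. Here are some of its consequences.
\begin{enumerate}[(i)]
\item A group $T$ is isomorphic to $T(G)$ for some non-trivial centerless group $G$ if and only if the center of $T$ has an element of order $2$. If $T$ is finite, then $G$ may be chosen finite.
\item In (i), one may require $G$ to be metabelian, or to have no non-trivial solvable normal subgroup. Hence, Conjectures \ref{conj1} and \ref{conj2} are both false for finite groups (see Theorem \ref{thm examples} for explicit examples).
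\item Among the centerless groups $G$ of order at most $2000$, exactly two have $T(G)$ of exponent greater than $2$. Their orders are $605$ and $1210$, and $T(G)$ is cyclic of order $4$ for both (Theorem \ref{thm small}).
\item The group $T(G)$ can have any infinite cardinality, and a normal regular subgroup of $\Hol(G)$ isomorphic to $G$ need not belong to $\mathcal{H}_0(G)$ (Theorem \ref{thm infinite}). This answers two questions in \cite[Sections 1 and 2]{Tsang}.
\end{enumerate}
For (iii), we settle by hand the cases left open in \cite{Tsang}, and we rely on the computation made there for the remaining groups. None of the other results depends on a computer.

\section{Preliminaries}\label{prelim sec}

Let $G$ be any group for the moment, and write $\NHol_1(G)$ for the stabilizer of $1$ in $\NHol(G)$. Since $\Hol(G)$ is transitive with point stabilizer $\Aut(G)$, we may identify
\[ T(G)=\NHol_1(G)/\Aut(G).\]
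Given a regular subgroup $N$ of $\Perm(G)$, let $\nu_x\in N$ be the element sending $1$ to $x$, and put $x\circ y=\nu_x(y)$. This is the standard bijection between regular subgroups and group laws on the set $G$ with identity $1$, under which $N$ is the group of left translations of $(G,\circ)$. If $\pi\in\Perm(G)$ fixes $1$, then the law attached to $\pi\lambda(G)\pi^{-1}$ is the one making $\pi:G\longrightarrow(G,\circ)$ an isomorphism.

\begin{lem}\label{criterion}
Let $\pi\in\Perm(G)$ fix $1$ and put $N=\pi\lambda(G)\pi^{-1}$. Then $\pi$ lies in $\NHol_1(G)$ if and only if $N\subseteq\Hol(G)$ and $\pi$ normalizes $\Aut(G)$. In this case $N$ is normal in $\Hol(G)$.
\end{lem}
\begin{proof}
We have $\pi\Hol(G)\pi^{-1}=N\rtimes\pi\Aut(G)\pi^{-1}$, where the second factor is the stabilizer of $1$. This gives the necessity and the last claim. For the sufficiency, note that $N\subseteq\Hol(G)$ implies $N\Aut(G)=\Hol(G)$, because $N$ is transitive.
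\end{proof}

\begin{lem}\label{reverse}
Let $G$ be a subgroup of a direct product $\prod_{i\in I}H_i$, and let $\circ$ be the law obtained by reversing the order of multiplication in the coordinates from a subset $J\subseteq I$. If $G$ is also a group under $\circ$, then the left translations of $(G,\circ)$ lie in $\Hol(G)$.
\end{lem}
\begin{proof}
For $x\in G$, let $x_J$ agree with $x$ on $J$ and be trivial elsewhere. Then $x\circ y=x(x_J^{-1}yx_J)$ for all $y\in G$. Thus, the permutation $\lambda(x)^{-1}\nu_x$ of $G$ is the restriction of a conjugation, and so it is an automorphism.
\end{proof}

For the rest of this section, let $G$ be non-trivial and centerless. We identify $G$ with $\Inn(G)$, so that $\varphi(x)=\varphi x\varphi^{-1}$ for $\varphi\in\Aut(G)$ and $x\in G$. Then $G$ has trivial centralizer in $\Aut(G)$, and the characteristic subgroups of $G$ are the normal subgroups of $\Aut(G)$ contained in $G$.

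\medskip

By a \emph{splitting} of $G$, we mean an ordered pair $(Q_+,Q_-)$ of normal subgroups of $\Aut(G)$ such that
\[ Q_+\cap Q_-=1,\qquad G\subseteq Q_+\times Q_-,\]
and $G$ projects onto both factors. For $x,y\in G$, we then write
\begin{equation}\label{circ}
x=x_+x_-\mbox{ with }x_\pm\in Q_\pm,\qquad x\circ y=x_+yx_-,\qquad K_\pm=G\cap Q_\pm.
\end{equation}
The subgroups $K_+,K_-$ are characteristic and intersect trivially, and $K_\mp$ is the kernel of $x\mapsto x_\pm$. We use the subscripts $\pm$ and $\pm1$ interchangeably.

\begin{lem}\label{split lem}
The following hold for any splitting of $G$ and all $x,y\in G$.
\begin{enumerate}[$(a)$]
\item $Q_\pm$ is centerless and $[Q_\pm,Q_\pm]=[Q_\pm,G]\subseteq K_\pm$.
\item $(G,\circ)$ is a group with the same identity and inverses as $G$, and we have $\Aut(G)\subseteq\Aut(G,\circ)$.
\item $x\circ y\equiv xy\pmod{K_-}$ and $x\circ y\equiv yx\pmod{K_+}$.
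\item $x\circ y=xy$ if $y\in K_+$, and $x\circ y=yx$ if $y\in K_-$.
\item If $K$ is a characteristic subgroup with $K\cap K_\mp=1$, then $K\subseteq K_\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
The center of $Q_\pm$ centralizes $Q_+\times Q_-\supseteq G$, so it is trivial. The rest of (a) holds because $G$ projects onto $Q_\pm$ and both are normal in $\Aut(G)$. Next, we have
\begin{equation}\label{two forms}
x\circ y=x(x_-^{-1}yx_-)=(x_+y_+)(y_-x_-).
\end{equation}
The first expression lies in $G$. The second shows that $\circ$ is the restriction of the law of $Q_+\times Q_-^{\mathrm{op}}$, whose inversion is the usual one. Since $\Aut(G)$ normalizes $Q_+$ and $Q_-$, we obtain (b). Parts (c) and (d) follow from (a) and (\ref{two forms}). In (e), we have $[K,Q_\mp]\subseteq K\cap Q_\mp=1$. The projection of $K$ to $Q_\mp$ is therefore central, and so trivial by (a).
\end{proof}

Consider the sets of \emph{non-trivial} characteristic subgroups of $G$ which contain the intersection of any two of their members. Let $\Omega(G)$ be the collection of the maximal such sets. By Zorn's lemma, every non-trivial characteristic subgroup belongs to some $F\in\Omega(G)$. If $G$ is finite, then each $F\in\Omega(G)$ consists of all characteristic subgroups containing a given minimal (non-trivial) one. In that case, we simply regard $\Omega(G)$ as the set of minimal characteristic subgroups of $G$.

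\begin{lem}\label{filter lem}
For any splitting of $G$, each $F\in\Omega(G)$ has exactly one of $K_+,K_-$ as a member.
\end{lem}
\begin{proof}
It cannot have both, since $K_+\cap K_-=1$. By maximality, a characteristic subgroup meeting every member of $F$ non-trivially belongs to $F$. So if $K_-\notin F$, then $M\cap K_-=1$ for some $M\in F$. Then $M\subseteq K_+$ by Lemma \ref{split lem}(e), whence $K_+$ meets every member of $F$ non-trivially and $K_+\in F$.
\end{proof}

\section{Our main theorem}\label{main sec}

For a non-empty set $\Omega$, let $-1$ denote the permutation $(F,e)\mapsto(F,-e)$ of $\Omega\times\{\pm1\}$. Its centralizer is the group $\SPerm(\Omega)$ of \emph{signed permutations}, and we identify $\Perm(\Omega)$ with the stabilizer of $\Omega\times\{1\}$ in this group. Let us call a subgroup $T$ of $\SPerm(\Omega)$ \emph{admissible} if
\[ -1\in T\quad\mbox{and}\quad T\cap\Perm(\Omega)=1.\]

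Let $G$ be non-trivial and centerless, and let $\pi\in\NHol_1(G)$ and $F\in\Omega(G)$. We say that $\pi$ has \emph{sign} $+1$, respectively $-1$, at $F$ if there exists $M\in F$ such that
\begin{equation}\label{sign def}
\pi(xy)=\pi(x)\pi(y),\quad\mbox{respectively}\quad\pi(xy)=\pi(y)\pi(x),
\end{equation}
for all $x\in G$ and $y\in M$.

\begin{thm}\label{main thm}
In parts A and B, let $G$ be a non-trivial centerless group.
\begin{enumerate}[A.]
\item The splittings of $G$ describe $\NHol(G)$ as follows.
\begin{enumerate}[$(1)$]
\item Sending a splitting to the group of left translations of its law $\circ$ is a bijection from the splittings of $G$ to the normal regular subgroups of $\Hol(G)$.
\item A permutation of $G$ lies in $\NHol_1(G)$ if and only if it is an isomorphism $G\longrightarrow(G,\circ)$ for a splitting with $\Aut(G,\circ)=\Aut(G)$. The last equality may be omitted when $G$ is finite.
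\end{enumerate}
\medskip
\item The quotient $T(G)$ is a group of signed permutations.
\begin{enumerate}[$(1)$]\setcounter{enumii}{2}
\item Each $\pi\in\NHol_1(G)$ permutes the characteristic subgroups of $G$, and hence the set $\Omega(G)$. It has a unique sign $\ep_\pi(F)$ at each $F\in\Omega(G)$.
\item The rule $\pi\cdot(F,e)=(\pi F,\ep_\pi(F)e)$ induces an injective homomorphism $T(G)\longrightarrow\SPerm(\Omega(G))$.
\item Its image is admissible, and $\iota$ is sent to $-1$. In particular, the class of $\iota$ is a central element of order $2$ in $T(G)$.
\end{enumerate}
\medskip
\item The following converses hold.
\begin{enumerate}[$(1)$]\setcounter{enumii}{5}
\item Let $T$ be any group with a central element $z$ of order $2$. There exist a centerless group $G$ and an isomorphism $T\simeq T(G)$ taking $z$ to the class of $\iota$, such that $G$ is finite if $T$ is finite and $|G|=|T|$ otherwise. One may choose $G$ to be metabelian of exponent $21$, or to have no non-trivial solvable normal subgroup.
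\item Let $m\geq1$ and let $T$ be any admissible subgroup of $\SPerm(\{1,\dots,m\})$. There exist a finite centerless group $G$ and a numbering of $\Omega(G)$ by $1,\dots,m$ for which the image of $T(G)$ is exactly $T$.
\end{enumerate}
\end{enumerate}
\end{thm}

Let us indicate which ideas come from earlier work. In the notation of \cite{Tsang}, the splitting attached to $\pi$ is $(f(G),h(G))$, and the fact that this pair is a splitting is essentially in \cite[Theorem 3.1A]{Tsang}. Part A adds the converse and drops the requirement that the regular subgroup be isomorphic to $G$. Its proof begins with the argument of \cite[Theorem 5.2]{CDV}, and the idea of reversing the multiplication in one factor is used in \cite{CDV} for direct and central products. Laws of the form (\ref{two forms}) on subdirect products give the weakly trivial skew braces of S. Trappeniers \cite{Trappeniers}. Our principal contributions are parts B and C.

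\subsection{Proof of A}

\begin{proof}[Proof of $(1)$]
Given a splitting, (\ref{two forms}) says that $\nu_x=\lambda(x)x_-^{-1}$, where $x_-$ acts as an automorphism. Hence $N=\{\nu_x:x\in G\}$ lies in $\Hol(G)$. It is normalized by $\Aut(G)$ by Lemma \ref{split lem}(b), so it is normal in $N\Aut(G)=\Hol(G)$. The same formula recovers every $x_-$ from $N$, and thus the splitting as well.

\medskip

Conversely, let $N$ be a normal regular subgroup of $\Hol(G)$ with law $\circ$, and write $\nu_x=\lambda(x)\beta(x)^{-1}$ with $\beta(x)\in\Aut(G)$. We have $\nu_x\nu_y=\nu_{x\circ y}$, and normality gives $\varphi\nu_x\varphi^{-1}=\nu_{\varphi(x)}$ for $\varphi\in\Aut(G)$. Projecting to $\Aut(G)$, we get
\[ \beta(x\circ y)=\beta(y)\beta(x)\quad\mbox{and}\quad\beta(\varphi(x))=\varphi\beta(x)\varphi^{-1}.\]
Since $xy=x\circ\beta(x)(y)$, it follows that
\[ \beta(xy)=\beta(x)\beta(y)\beta(x)^{-1}\cdot\beta(x)=\beta(x)\beta(y).\]
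Taking $\varphi$ to be inner now yields
\[ \beta(x)\beta(y)\beta(x)^{-1}=\beta(xyx^{-1})=x\beta(y)x^{-1},\]
so $\alpha(x)=\beta(x)^{-1}x$ centralizes $\beta(G)$. Consequently
\[ \alpha(xy)=\beta(y)^{-1}\alpha(x)y=\alpha(x)\alpha(y)\quad\mbox{and}\quad\alpha(\varphi(x))=\varphi\alpha(x)\varphi^{-1}.\]
Thus $Q_+=\alpha(G)$ and $Q_-=\beta(G)$ are normal subgroups of $\Aut(G)$ which commute elementwise, and $x=\alpha(x)\beta(x)$ for all $x\in G$. Their intersection centralizes $G$ and so is trivial. We have obtained a splitting, and it gives rise to $N$ because $\nu_x(y)=x\beta(x)^{-1}y\beta(x)=\alpha(x)y\beta(x)$.
\end{proof}

\begin{proof}[Proof of $(2)$]
For an isomorphism $\pi:G\longrightarrow(G,\circ)$, we have $\Aut(G,\circ)=\pi\Aut(G)\pi^{-1}$. The claim then follows from (1) and Lemma \ref{criterion}. When $G$ is finite, the inclusion in Lemma \ref{split lem}(b) is an equality by comparing orders.
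\end{proof}

We refer to the splitting corresponding to $\pi\lambda(G)\pi^{-1}$ as the \emph{splitting of} $\pi$.

\subsection{Proof of B}

Let $\pi\in\NHol_1(G)$, and use the notation (\ref{circ}) for its splitting. Since $\pi:G\longrightarrow(G,\circ)$ is an isomorphism, Lemma \ref{split lem}(b) gives
\begin{equation}\label{commute}
\pi(x^{-1})=\pi(x)^{-1}\mbox{ for all }x\in G.
\end{equation}

\begin{proof}[Proof of $(3)$]
A characteristic subgroup $K$ of $G$ is a subgroup of $(G,\circ)$ by (\ref{two forms}), so $\pi^{-1}(K)$ is a subgroup of $G$. It is characteristic because $\pi$ normalizes $\Aut(G)$. Applying this to $\pi^{-1}$ too, we see that $\pi$ permutes the characteristic subgroups. It preserves their orders, inclusions, and intersections, so it permutes $\Omega(G)$.

\medskip

Let $F\in\Omega(G)$. By Lemma \ref{filter lem}, we have $K_e\in\pi F$ for a unique $e=\pm1$. Lemma \ref{split lem}(d) shows that $\pi$ has sign $e$ at $F$, with $M=\pi^{-1}(K_e)$. If $\pi$ also had the opposite sign, with $M'\in F$ say, then the non-trivial subgroup $\pi(M\cap M')$ would be central in $G$. So the sign is unique, and
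\begin{equation}\label{sign formula}
\ep_\pi(F)=e\iff K_e\in\pi F.
\end{equation}
This proves (3).
\end{proof}

\begin{proof}[Proof of $(4),(5)$]
By taking inverses and using (\ref{commute}), we see that the relevant identity in (\ref{sign def}) also holds for $x\in M$ and $y\in G$. Now let $\pi'\in\NHol_1(G)$. Choose $M'\in F$ for the sign of $\pi'$ at $F$, and $M\in\pi'F$ for the sign of $\pi$ at $\pi'F$. Applying first $\pi'$ and then $\pi$ to $xy$, where $x\in G$ and $y\in M'\cap\pi'^{-1}(M)$, we find that
\begin{equation}\label{cocycle}
\ep_{\pi\pi'}(F)=\ep_\pi(\pi'F)\ep_{\pi'}(F).
\end{equation}
Hence, the rule in (4) defines a homomorphism $\NHol_1(G)\longrightarrow\SPerm(\Omega(G))$. Plainly $\Aut(G)$ acts trivially and $\iota$ acts as $-1$.

\medskip

Suppose that the image of $\pi$ lies in $\Perm(\Omega(G))$, that is, all of its signs are $+1$. By (\ref{sign formula}), the subgroup $K_-$ belongs to no element of $\Omega(G)$, so $K_-=1$. Then $x\circ y=xy$ by Lemma \ref{split lem}(c), which means that $\pi\in\Aut(G)$. This proves both the injectivity and the admissibility.
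\end{proof}

\subsection{A family of centerless groups}\label{family sec}

To prove C, we shall put many group laws on one set, in such a way that a prescribed group permutes them. Fix an integer $n\geq3$. Define groups $R_d=V_d\rtimes\langle s\rangle$ for $d\geq1$, with $s$ of order $n$, in one of the following two ways.
\begin{enumerate}[(I)]
\item Fix a prime $p\equiv1\pmod n$ and $\zeta\in\bF_p^\times$ of order $n$. Let $V_d=\bF_p^d$, with $s$ acting as the scalar $\zeta$.
\item Let $p_d$ be the $d$th prime. Let $V_d$ be the simple group $\PSL_2(p_d^n)$, with $s$ acting as the Frobenius field automorphism.
\end{enumerate}
In either case, the $R_d$ are centerless and pairwise non-isomorphic, and $V_d=[R_d,R_d]=[V_d,R_d]$ is a minimal characteristic subgroup of $R_d$. For the minimality in case (I), note that $\mathrm{GL}_d(\bF_p)$ acts on $R_d$ fixing $s$. Moreover
\begin{equation}\label{rigid}
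\mbox{every automorphism of $R_d$ acts trivially on $R_d/V_d$.}
\end{equation}
In case (I), this is because the image of $s$ acts on $V_d$ as a conjugate of the scalar $\zeta$, and so as $\zeta$. In case (II), we have $V_d\subseteq R_d\subseteq\Aut(V_d)$, every automorphism of $R_d$ is conjugation by an element of $\Aut(V_d)$, and the outer automorphism group of $\PSL_2(q)$ is abelian.

\medskip

A \emph{datum} $(A,Y,c)$ consists of an abelian group $A$, a non-empty set $Y=-Y$ of surjective homomorphisms $A\longrightarrow\bZ/n\bZ$ whose kernels intersect trivially, and a coloring $c:Y\longrightarrow\{1,2,\dots\}$ with $c(-\chi)=c(\chi)$. For $w\in\Aut(A)$, write $w\chi$ for the map $a\mapsto\chi(w^{-1}(a))$, and put
\[ W=\{w\in\Aut(A): wY=Y\mbox{ and }c(w\chi)=c(\chi)\mbox{ for all }\chi\in Y\}.\]
A \emph{half} of $Y$ is a subset $X$ such that $Y$ is the disjoint union of $X$ and $-X$. Halves exist since $n\geq3$ forces $\chi\neq-\chi$. Put $W_X=\{w\in W:wX=X\}$.

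\medskip

Let $\cG$ be the set of $x=(x_\chi)\in\prod_{\chi\in Y}R_{c(\chi)}$ such that $x_{-\chi}=x_\chi^{-1}$ for all $\chi$, and such that for some $a\in A$, we have
\[ x_\chi\in V_{c(\chi)}s^{\chi(a)}\mbox{ for all }\chi,\qquad x_\chi=s^{\chi(a)}\mbox{ for all but finitely many }\chi.\]
The element $a=a_x$ is unique. For any half $X$, restriction to the coordinates in $X$ identifies $\cG$ with the subgroup
\[ G_X=\Big(\bigoplus_{\chi\in X}B_\chi\Big)\rtimes A\quad\mbox{of}\quad\prod_{\chi\in X}R_{c(\chi)},\]
where $B_\chi$ is the copy of $V_{c(\chi)}$ in the coordinate $\chi$, the sum denotes the restricted direct product, and $A$ is embedded by $a\mapsto(s^{\chi(a)})$. We regard all of the groups $G_X$ as having the same underlying set $\cG$. Thus, in $G_X$, the coordinates in $X$ are multiplied in the usual order and those in $-X$ in the reverse order. Since $G_X$ projects onto each $R_{c(\chi)}$, it is centerless, and its commutator subgroup is $\bigoplus_{\chi\in X}B_\chi$.

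\medskip

The group $W$ acts on $\cG$ by $(wx)_{w\chi}=x_\chi$. We have $a_{wx}=w(a_x)$, so the action is faithful. Each $w$ is an isomorphism $G_X\longrightarrow G_{wX}$, and $-1\in W$ acts as $\iota$. Let $D$ be the group of those permutations of $\cG$ which have the form
\[ (x_\chi)\mapsto(\varphi_\chi(x_\chi)),\quad\mbox{where }\varphi_\chi=\varphi_{-\chi}\in\Aut(R_{c(\chi)}).\]
Then $D\subseteq\Aut(G_X)$ for every $X$, and $W$ normalizes $D$. By (\ref{rigid}), elements of $D$ do not change $a_x$, so $D\cap W=1$. Again by (\ref{rigid}), any choice of $\varphi_\chi$ at a single pair $\pm\chi$, with the identity elsewhere, defines an element of $D$.

\begin{lem}\label{iso lem}
For halves $X$ and $X'$, the isomorphisms $G_X\longrightarrow G_{X'}$ are the maps $w\delta$ with $w\in W$, $wX=X'$, and $\delta\in D$. In particular, we have $\Aut(G_X)=D\rtimes W_X$.
\end{lem}
\begin{proof}
These maps are isomorphisms by the above. Conversely, let $\theta$ be an isomorphism $G_X\longrightarrow G_{X'}$. In case (I), the group $G_X$ acts on the $B_\chi$ through the distinct characters $x\mapsto\zeta^{\chi(a_x)}$, so the $B_\chi$ are its common eigenspaces on $[G_X,G_X]$. In case (II), they are the minimal normal subgroups of $[G_X,G_X]$. In both cases, there is therefore a bijection $\chi\mapsto\chi'$ from $X$ to $X'$ such that $\theta(B_\chi)=B_{\chi'}$.

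\medskip

Since $R_{c(\chi)}$ is centerless, for $x\in G_X$ and $\chi\in X$ we have
\[ x_\chi=1\iff[x,G_X]\subseteq\bigoplus_{\psi\in X\setminus\{\chi\}}B_\psi.\]
So $\theta$ carries the kernel of the projection at $\chi$ onto that of the projection at $\chi'$. It follows that $\theta(x)_{\chi'}=\varphi_\chi(x_\chi)$ for an isomorphism $\varphi_\chi:R_{c(\chi)}\longrightarrow R_{c(\chi')}$, and in particular $c(\chi')=c(\chi)$. Let $w\in\Aut(A)$ be induced by $\theta$ on the abelianizations. By (\ref{rigid}), we have $\chi'(w(a))=\chi(a)$ for all $a\in A$, that is, $\chi'=w\chi$. Hence $w\in W$ and $wX=X'$. Finally, we have $(w^{-1}\theta(x))_\chi=\varphi_\chi(x_\chi)$ for $\chi\in X$, and taking inverses gives the same formula at $-\chi$ with $\varphi_{-\chi}=\varphi_\chi$. Thus $w^{-1}\theta\in D$.
\end{proof}

\begin{lem}\label{law lem}
For any splitting of $G_X$, we have $(G_X,\circ)=G_{X'}$ for some half $X'$.
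\end{lem}
\begin{proof}
Let $\chi\in X$. We claim that a characteristic subgroup $K$ with non-trivial projection at $\chi$ contains $B_\chi$. Take $k\in K$ with $k_\chi\neq1$, and take $r\in R_{c(\chi)}$ not commuting with $k_\chi$. Let $\delta\in D$ be conjugation by $r$ at $\pm\chi$ and the identity elsewhere. Then $1\neq\delta(k)k^{-1}\in K\cap B_\chi$. Since $K$ is $D$-invariant, this intersection is invariant under $\Aut(R_{c(\chi)})$, so it is all of $B_\chi$.

\medskip

As $K_+\cap K_-=1$, one of $K_+,K_-$ has trivial projection at $\chi$. By Lemma \ref{split lem}(c), either $(x\circ y)_\chi=x_\chi y_\chi$ for all $x,y$, or $(x\circ y)_\chi=y_\chi x_\chi$ for all $x,y$. Put $\chi$ into $X'$ in the first case, and $-\chi$ in the second.
\end{proof}

\begin{prop}\label{formula}
For any datum and any half $X$, we have
\[ \NHol_1(G_X)=D\rtimes\Norm_W(W_X)\quad\mbox{and}\quad T(G_X)\simeq\Norm_W(W_X)/W_X.\]
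\end{prop}
\begin{proof}
By (2) and Lemmas \ref{iso lem} and \ref{law lem}, we have $D\subseteq\NHol_1(G_X)\subseteq D\rtimes W$. For $w\in W$, the group $w\lambda(G_X)w^{-1}$ consists of the left translations of $G_{wX}$, so it lies in $\Hol(G_X)$ by Lemma \ref{reverse}. By Lemma \ref{criterion}, we then have $w\in\NHol_1(G_X)$ exactly when $w$ normalizes $\Aut(G_X)=D\rtimes W_X$, that is, when it normalizes $W_X$.
\end{proof}

\subsection{Proof of C}

The next lemma allows us to prescribe $W$ and $W_X$. Its first step is a variant of the classical encoding of a group by a graph, which is due to R. Frucht \cite{Frucht} for finite groups and to J. de Groot \cite{deGroot} and G. Sabidussi \cite{Sabidussi} in general.

\begin{lem}\label{datum lem}
Let $T$ be a group with a central element $z$ of order $2$, and let $m\geq1$ and $n\geq3$ be integers. There exist a datum $(A,Y,c)$ and an identification $W=T$, with $-1=z$, such that the following hold.
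\begin{enumerate}[$(a)$]
\item $A$ and $Y$ are finite if $T$ is finite, and have cardinality $|T|$ otherwise.
\item $T$ acts freely on $Y$, with at least $\max\{m,|T|\}$ orbits.
\item Every subgroup $S$ of $T$ with $z\notin S$ is equal to $W_X$ for some half $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a set $I\supseteq T$ of cardinality $\max\{m,|T|\}$ and well-order it. Form a graph on $U=T\times I\times\{1,2\}$, in which each vertex is colored by its last coordinate, and whose edges are as follows, for all $t\in T$:
\[\begin{array}{lll}
\mbox{color }3: & \{(t,i,1),(t,i,2)\} & \mbox{for }i\in I,\\[2pt]
\mbox{color }4: & \{(t,i,1),(t,j,2)\} & \mbox{for }i<j\mbox{ in }I,\\[2pt]
\mbox{color }5: & \{(t,r,1),(tr,1_T,2)\} & \mbox{for }r\in T\setminus\{1_T\}.
\end{array}\]
Left multiplication on the first coordinate is an action of $T$ by color-preserving automorphisms, and it is free on both vertices and edges. There are no other color-preserving automorphisms. Indeed, by color $3$, such an automorphism acts on the two layers by the same permutation of $T\times I$. By color $4$, this permutation maps each $\{t\}\times I$ onto some $\{f(t)\}\times I$ preserving the order. A well-ordered set has no non-trivial automorphism, so the permutation is $(t,i)\mapsto(f(t),i)$. Color $5$ now gives $f(tr)=f(t)r$, so $f$ is left multiplication by $f(1_T)$.

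\medskip

Let $A$ be the group of finitely supported functions $a:U\longrightarrow\bZ/n\bZ$ such that $a(zu)=-a(u)$ for all $u\in U$. Let $\chi_u$ be evaluation at $u$, so that $\chi_{zu}=-\chi_u$, and put
\[ Y=\{\chi_u:u\in U\}\cup\{\chi_u+\chi_v:\{u,v\}\mbox{ is an edge}\}.\]
The values of $a$ at finitely many vertices from different $\langle z\rangle$-orbits are arbitrary, and the two ends of an edge lie in different orbits. Since $n\geq3$, the listed maps are thus surjective and pairwise distinct. Give each of them the color of its vertex or edge. This is a datum.

\medskip

Because $z$ is central, $T$ acts on $A$ by $(ta)(u)=a(t^{-1}u)$. Here $z$ acts as $-1$ and $t\chi_u=\chi_{tu}$, so $T$ embeds into $W$. Conversely, any $w\in W$ permutes the $\chi_u$, and by additivity the resulting permutation of $U$ is a color-preserving automorphism of the graph. So $w$ agrees with some $t\in T$ on all of the $\chi_u$, whence $w=t$. Thus $W=T$, and (a) and (b) are clear.

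\medskip

For (c), note that $z$ matches the $S$-orbits on $Y$ in pairs, with no orbit matched to itself, since the action is free and $z\notin S$. Any choice of one orbit from each pair gives a half $X$ with $S\subseteq W_X$. By (b), we can pick $\psi_r\in Y$ for $r\in T\setminus S$, lying in pairwise distinct $T$-orbits. Since $r\notin S$, the orbits $S\psi_r$ and $Szr\psi_r$ are not matched with each other, so we may put both into $X$. Then $\psi_r\in X$ but $r\psi_r\notin X$. Hence $W_X=S$.
\end{proof}

\begin{proof}[Proof of $(6)$]
Apply Lemma \ref{datum lem} with $m=1$, $n=3$, and $S=1$, and let $G=G_X$. Proposition \ref{formula} gives $T(G)\simeq W=T$, with $z$ corresponding to $\iota$. The claim about $|G|$ follows from Lemma \ref{datum lem}(a). In case (I) with $p=7$, the group $G$ is metabelian of exponent $21$. In case (II), a non-trivial normal subgroup $K$ has non-trivial projection at some $\chi\in X$. Since $V_{c(\chi)}$ has trivial centralizer in $R_{c(\chi)}$, we get $1\neq[K,B_\chi]\subseteq K\cap B_\chi$. So $K$ contains the non-abelian simple group $B_\chi$ and is not solvable.
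\end{proof}

\begin{proof}[Proof of $(7)$]
Put $\Sigma=\{1,\dots,m\}\times\{\pm1\}$ and $\Sigma_+=\{1,\dots,m\}\times\{1\}$. Take the datum of Lemma \ref{datum lem} for $T$, $z=-1$, $m$, and $n=3$, and use case (I). Since $T$ has at most $m$ orbits on $\Sigma$, Lemma \ref{datum lem}(b) provides a $T$-equivariant surjection $q:Y\longrightarrow\Sigma$. Then $X=q^{-1}(\Sigma_+)$ is a half, and $W_X=1$ because $T$ is admissible. We shall enlarge $G_X$ to a group with exactly $m$ minimal characteristic subgroups.

\medskip

Let $H_i$ be the projection of $G_X$ to the coordinates in $X_i=q^{-1}(i,1)$, so that $G_X$ is a subdirect product of $H_1,\dots,H_m$. If $t\in T$ and $t(i,1)=(j,e)$, then $\chi\mapsto e\,t\chi$ is a color-preserving bijection $X_i\longrightarrow X_j$. Relabeling coordinates along it gives an isomorphism $\varphi_{t,i}:H_i\longrightarrow H_j$, and the action of $t$ on $G_X$ reads
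\begin{equation}\label{t action}
(tx)_j=\varphi_{t,i}(x_i)^e.
\end{equation}
Let $\widehat H_i=M_i\rtimes H_i$ be the regular wreath product of the alternating group $A_5$ by $H_i$, with base group $M_i$. Let $G$ be the full preimage of $G_X$ in $\widehat H_1\times\cdots\times\widehat H_m$, and put $M=M_1\times\cdots\times M_m$, so that $G/M=G_X$.

\medskip

Since $G$ projects onto $\widehat H_i$, the subgroup $M_i$ is minimal normal in $G$, and its centralizer is the kernel of $G\longrightarrow\widehat H_i$. These kernels intersect trivially, so $G$ is centerless and has no other minimal normal subgroups. The image in $G_X$ of the centralizer of $M_i$ is the kernel of $G_X\longrightarrow H_i$. The latter kernels are pairwise distinct, and they are invariant under $\Aut(G_X)=D$. Hence, every automorphism of $G$ preserves each $M_i$. It follows that $\Omega(G)=\{M_1,\dots,M_m\}$, and that $\Aut(G)$ consists of the restrictions of those elements of $\prod_i\Aut(\widehat H_i)$ which preserve $G$.

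\medskip

Extend $\varphi_{t,i}$ to an isomorphism $\widehat H_i\longrightarrow\widehat H_j$ by relabeling the factors of the base group. Then (\ref{t action}) defines a permutation $\widehat t$ of $G$. It normalizes $\Aut(G)$, by the description just given. It also carries the law of $G$ to a law with some coordinates reversed. So $\widehat t\in\NHol_1(G)$ by Lemmas \ref{criterion} and \ref{reverse}. By (\ref{t action}), it sends $M_i$ to $M_j$ and has sign $e$ at $M_i$. Its signed permutation is therefore $t$.

\medskip

Conversely, let $\pi\in\NHol_1(G)$ and consider its splitting. For each $j$, let $e_j$ be the sign such that $M_j\subseteq K_{e_j}$. By (\ref{sign formula}), the signed permutation of $\pi$ maps $\Sigma_+$ onto $\Sigma'=\{(j,e_j):1\leq j\leq m\}$. The subgroup $K_{-e_j}$ centralizes $M_j$, so it projects trivially to $\widehat H_j$. By Lemma \ref{split lem}(c), the law $\circ$ multiplies the $j$th coordinates in the usual order if $e_j=1$, and in the reverse order if $e_j=-1$. Moreover $\pi(M)=M$ by (3), since $M$ is the smallest characteristic subgroup containing every $M_i$. Hence $\pi$ induces an isomorphism
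\[ G_X=G/M\longrightarrow(G,\circ)/M=G_{X'},\quad\mbox{where }X'=q^{-1}(\Sigma').\]
By Lemma \ref{iso lem}, we have $X'=tX$, and so $\Sigma'=t\Sigma_+$, for some $t\in T$. Then $\widehat t^{\,-1}\pi$ stabilizes $\Sigma_+$, so it lies in $\Aut(G)$ by part B. Thus, the image of $T(G)$ is exactly $T$.
\end{proof}

\section{Applications}\label{app sec}

We first record what Theorem \ref{main thm} says about orders. Part (a) below treats all powers of $\pi$, whereas \cite[Theorem 3.1B]{Tsang} treats the square.

\begin{thm}\label{thm orders}
Let $G$ be a non-trivial centerless group.
\begin{enumerate}[$(a)$]
\item For $\pi\in\NHol_1(G)$ and $k\geq1$, we have $\pi^k\in\Hol(G)$ if and only if
\[ \ep_\pi(F)\ep_\pi(\pi F)\cdots\ep_\pi(\pi^{k-1}F)=1\mbox{ for all }F\in\Omega(G).\]
\item If $G$ is finite with $m$ minimal characteristic subgroups, then $|T(G)|\leq2^m$, and every odd prime divisor of $|T(G)|$ is at most $m$. For each $m$, the order $2^m$ occurs, and so does each odd prime divisor $\ell\leq m$.
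\item If $G$ is finite and its minimal characteristic subgroups are pairwise non-isomorphic, then $T(G)$ is an elementary abelian $2$-group.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{cocycle}), the product in (a) is the sign of $\pi^k$ at $F$. So (a) follows from part B of Theorem \ref{main thm}.

\medskip

In (b), the group $T(G)$ embeds into $\{\pm1\}^m\rtimes S_m$ and meets the subgroup $S_m$ of index $2^m$ trivially. This gives both bounds. The subgroup $\{\pm1\}^m$ is admissible. For an odd prime $\ell\leq m$, conjugate an $\ell$-cycle in $S_m$ by the sign change at one point of its support. The result has order $\ell$ and lies outside $S_m$, and together with $-1$ it generates an admissible cyclic group of order $2\ell$. Both groups occur by (7).

\medskip

In (c), any $\pi\in\NHol_1(G)$ restricts on a minimal characteristic subgroup $M$ to an isomorphism or an anti-isomorphism onto $\pi(M)$. Hence $\pi(M)=M$, and $T(G)$ embeds into $\{\pm1\}^m$.
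\end{proof}

Next, we give explicit counterexamples to Conjectures \ref{conj1} and \ref{conj2}. Below $C_n$ denotes the cyclic group of order $n$.

\begin{thm}\label{thm examples}
There are centerless groups $G$ of the forms
\[ \bF_{11}^2\rtimes C_5,\qquad\bF_{11}^2\rtimes C_{10},\qquad\PSL_2(32)^2\rtimes C_5\]
with $T(G)\simeq C_4$, and of the forms
\[ \bF_{29}^3\rtimes C_7,\qquad\PSL_2(128)^3\rtimes C_7\]
with $T(G)\simeq C_6$. The two insolvable groups have no non-trivial solvable normal subgroup.
\end{thm}
\begin{proof}
Take $A=\bZ/n\bZ$, let $Y$ consist of the multiplications by units, and let $c$ be constantly $1$. Then $W=(\bZ/n\bZ)^\times$. Choose
\[ (n,X)=(5,\{1,2\}),\quad(10,\{1,3\}),\quad(7,\{1,2,3\}).\]
Then $W$ is cyclic of order $4,4,6$, respectively, and $W_X$ does not contain $-1$. In the last case, we also have $2X\neq X$. So $W_X=1$ in all cases, and $T(G_X)\simeq W$ by Proposition \ref{formula}. Case (I) with $p=11,11,29$ yields the three solvable groups, and case (II) with $n=5,7$ yields the other two. The last claim was shown in the proof of (6).
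\end{proof}

For instance, taking $\zeta=3$, the first of these groups is
\[ \langle u,v,s\mid u^{11}=v^{11}=s^5=[u,v]=1,\ sus^{-1}=u^3,\ svs^{-1}=v^9\rangle.\]
We can now complete the analysis of groups of small order begun in \cite{Tsang}.

\begin{thm}\label{thm small}
Let $G$ be a centerless group of order at most $2000$. If $G$ is $\textsc{SmallGroup}(605,5)$ or $\textsc{SmallGroup}(1210,11)$, then $T(G)\simeq C_4$. Otherwise $T(G)$ has exponent at most $2$.
\end{thm}
\begin{proof}
By \cite[Theorem 4.5]{Tsang}, the exponent of $T(G)$ is at most $2$ unless $G$ is one of the two named groups or $|G|=1536$. The groups of orders $605$ and $1210$ in Theorem \ref{thm examples} must therefore be the two named groups. It remains to treat $|G|=1536=2^9\cdot3$.

\medskip

Suppose that $\pi\in\NHol_1(G)$ and $\pi^2\notin\Aut(G)$, and consider the splitting of $\pi$. Neither of $Q_\pm$ is trivial, for otherwise $\pi$ would be an automorphism or an anti-automorphism. Being centerless, the groups $Q_\pm\simeq G/K_\mp$ then have order divisible by $6$. So $K_\pm$ are $2$-groups. The quotient $\overline G=G/K_+K_-$ has order divisible by $3$, and it is abelian by Lemma \ref{split lem}(a). It follows that
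\[ G=P\rtimes C,\quad\mbox{where }|P|=2^9\mbox{ and }|C|=3.\]
Let $P_\pm$ be the projection of $P$ to $Q_\pm$, which contains $K_\pm$, and let $Z_\pm$ be the center of $P_\pm$. These subgroups are normal in $\Aut(G)$. Since $Q_\pm$ is centerless, $C$ has no non-trivial fixed point on $Z_\pm$. Hence $Z_\pm=[Z_\pm,C]\subseteq K_\pm$, and $|Z_\pm|$ is a power of $4$ greater than $1$.

\medskip

\emph{Step 1: the groups $P_\pm$ are non-abelian.} Suppose that $P_+$ is abelian. Then $P_+=Z_+=K_+$, and so $P=P_+\times P_-$. Both $P_+/P_+^2$ and the $2$-torsion subgroup of $Z_-$ are non-zero direct sums of copies of the unique non-trivial simple $\bF_2[C]$-module. So there is a non-trivial $C$-equivariant homomorphism $\mu:P_+\longrightarrow Z_-$. The automorphism $(u,v)\mapsto(u,\mu(u)v)$ of $P$ commutes with $C$, so it extends to $G$. It does not preserve the characteristic subgroup $K_+$, which is a contradiction. The same argument applies to $P_-$.

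\medskip

\emph{Step 2: we have $|K_\pm|\geq16$ and $\Omega(G)=\{Z_+,Z_-\}$.} If $C$ acted trivially on $P_\pm/Z_\pm$, then coprime action would give $P_\pm=Z_\pm E$, where $E$ is the centralizer of $C$ in $P_\pm$. Here $E\neq1$ by Step 1, and the center of $E$ would be central in $Q_\pm$, which is impossible. But $C$ acts trivially on $P_\pm/K_\pm$ by Lemma \ref{split lem}(a). By coprime action again, it acts non-trivially on $K_\pm/Z_\pm$, whence
\[ |K_\pm|\geq4|Z_\pm|\geq16.\]
Since $|K_+||K_-|\leq2^9$, we get $|Z_\pm|=4$. So $C$ acts irreducibly on $Z_\pm$, which is thus a minimal characteristic subgroup. By Lemma \ref{split lem}(e), any minimal characteristic subgroup lies in one of $K_\pm$. It is then normal in $P_\pm$, so it meets $Z_\pm$ non-trivially and equals $Z_\pm$.

\medskip

\emph{Step 3: an automorphism of $G$ sends $K_-$ to $K_+$.} By Theorem \ref{thm orders}(a), the permutation $\pi$ must swap $Z_+,Z_-$ and have opposite signs at them. Both signs of $\pi^2$ are then $-1$, and so $\sigma=\iota\pi^2\in\Aut(G)$. By Step 2 and Lemma \ref{split lem}(e), the largest characteristic subgroup not containing $Z_\mp$ is $K_\pm$. Hence $\pi$ swaps $K_+$ and $K_-$. They have the same order, which must be $16$, and so $\overline G\simeq C_6$. Now $\pi$ preserves $K_+K_-$, and by Lemma \ref{split lem}(c) it induces an automorphism of $\overline G$. The square of this automorphism is trivial, so $\sigma$ induces inversion on $\overline G$.

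\medskip

For $x\in G$, put $u=\pi(x)$ and $v=\sigma(u)^{-1}$, and define
\[ \tau(x)=u_+v_-\in Q_+\times Q_-,\quad\mbox{where we note that }v_-=\sigma u_-^{-1}\sigma^{-1}.\]
By (\ref{two forms}), the map $x\mapsto u_+$ is a homomorphism and $x\mapsto u_-$ is an anti-homomorphism. So $\tau$ is a homomorphism, and it is injective because $\tau(x)=1$ forces $u=1$. Since $v\in uK_+K_-$, we have $v_-\in u_-K_-$, whence $\tau(x)\in uK_-\subseteq G$. Thus $\tau\in\Aut(G)$. For $x\in K_-$, we have $u\in K_+$ and $\tau(x)=\pi(x)$. Therefore $\tau(K_-)=K_+$, which is impossible because $K_-$ is characteristic.
\end{proof}

Finally, we turn to the two questions about infinite groups raised in \cite{Tsang}.

\begin{thm}\label{thm infinite}
For every infinite cardinal $\kappa$, there is a centerless metabelian group $G$ with $|G|=|T(G)|=\kappa$. There is also a countable centerless metabelian group $G$ such that $\Hol(G)$ has a normal regular subgroup $N\simeq G$ with $N\notin\mathcal{H}_0(G)$.
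\end{thm}
\begin{proof}
The first claim follows from (6) of Theorem \ref{main thm}. For the second, let $T$ be the direct product of $\langle z\rangle\simeq C_2$ with the group of invertible affine maps of $\mathbb{Q}$. Let $S$ be the subgroup of translations by integers, and let $w$ be multiplication by $1/2$, so that $S\subsetneq wSw^{-1}$. By Lemma \ref{datum lem}, there are a countable datum with $W=T$ and a half $X$ with $W_X=S$. Take $G=G_X$ in case (I), and let $N=w\lambda(G)w^{-1}$. Then $N\simeq G$ is regular, and $N\subseteq\Hol(G)$ by Lemma \ref{reverse}. By Lemma \ref{iso lem}, we have
\[ \Norm(N)=w\Hol(G)w^{-1}=N\rtimes(D\rtimes wSw^{-1})\supsetneq N\rtimes(D\rtimes S)=\Hol(G).\]
So $N$ is normal in $\Hol(G)$ but does not belong to $\mathcal{H}_0(G)$.
\end{proof}

\end{document}
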